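\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title[Weakly almost Cohen-Macaulay algebras]
{Weakly almost Cohen-Macaulay algebras in mixed characteristic via bounded sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Shimomoto's theorem on the existence of weakly almost Cohen-Macaulay algebras over the absolute integral closure of a complete local domain of mixed characteristic. The algebra is written down explicitly, as the product of a field and a ring of sequences in characteristic $p$. The deepest result used is Cohen's structure theorem. We also explain why the theorem is so much easier than the Monomial Conjecture.
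\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring. An $R$-algebra $B$ with $\fm B \ne B$ on which a system of parameters of $R$ is a regular sequence is called a \textit{big Cohen-Macaulay algebra}. For an excellent local domain of characteristic $p>0$, Hochster and Huneke~\cite{HH92} proved that the absolute integral closure $R^+$ is such an algebra. In mixed characteristic, Hochster~\cite{Ho02} obtained one in dimension three from a theorem of Heitmann~\cite{Hei}, in which relations on parameters become trivial after multiplication by small powers of $p$. This led Roberts~\cite{Ro} to study almost Cohen-Macaulay algebras, and Shimomoto~\cite{Sh11} to introduce the following weaker notion.

Let $(R,\fm)$ be a complete local domain, and fix a valuation $v:R^+ \to \mathbb{Q} \cup \{\infty\}$ which is non-negative on $R^+$ and positive on $\fm$.

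\begin{Definition}
\label{weak}
An $R^+$-algebra $B$ is \textit{weakly almost Cohen-Macaulay} if $\fm B \ne B$ and some system of parameters $x_1,\ldots,x_d$ of $R$ has the following property. For each rational $\epsilon>0$, the modules
$$
\frac{(x_1,\ldots,x_i)B:_B x_{i+1}}{(x_1,\ldots,x_i)B} \qquad (0 \le i \le d-1)
$$
are all killed by an element $b \in R^+$ with $v(b)<\epsilon$.
\end{Definition}

Our purpose is to give a short proof of the main theorem of~\cite{Sh11}. It is stated there for one system of parameters beginning with $p$, and we obtain it for all of them at once.

\begin{MainTheorem}
Every complete local domain $(R,\fm)$ of mixed characteristic $p>0$ admits a weakly almost Cohen-Macaulay $R^+$-algebra $B$ such that, for every system of parameters of $R$ of the form $p,x_2,\ldots,x_d$:
\begin{enumerate}
\item[$\mathrm{(1)}$]
$(p,x_2,\ldots,x_d)B \ne B$;

\item[$\mathrm{(2)}$]
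the sequence $x_2,\ldots,x_d$ is regular on $B/pB$;

\item[$\mathrm{(3)}$]
no power of $p$ is zero in $B$, and $p^{\epsilon} \cdot (0:_B p)=0$ for all rational $\epsilon>0$.
\end{enumerate}
\end{MainTheorem}

The original proof passes to the Fontaine ring of $R^+$, performs algebra modifications controlled by the theorem of Hochster and Huneke, and returns to mixed characteristic by Witt vectors. Much stronger results are now known. Andr\'e~\cite{An18} constructed big Cohen-Macaulay algebras in mixed characteristic, and they can be chosen to be $R^+$-algebras (\cite{An20},~\cite{Sh18}). Bhatt~\cite{Bh} showed that one may even take $B=R^+$ above. These results depend on perfectoid or prismatic methods, as does the short existence proof in~\cite{Ma}, which uses Andr\'e's flatness lemma.

We use none of these theorems or techniques. The proof rests on two observations. First, the conditions of the theorem can be met on separate factors of a product: it suffices to take $B=C \times \Omega$, where $C$ is a suitable big Cohen-Macaulay algebra of characteristic $p$ and $\Omega$ is the field of fractions of $R^+$. Second, $C$ can be taken to be a ring of bounded sequences, on which an element $a$ acts as $(a,a^p,a^{p^2},\ldots)$. A relation on parameters in $C$ is then solved term by term in a free module over a power series ring.

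The construction of $C$ combines two known ideas. Comparison with a free module, using a denominator independent of the Frobenius power, underlies Hochster's construction of big Cohen-Macaulay modules~\cite{Ho75} and colon-capturing in tight closure theory~\cite{HH90}. Replacing algebra modifications by a localization of a countable product is due to Gabber~\cite{Ga} (see also~\cite{CLMST}). Our ring is a variant of his: taking the $p^e$-th root of the $e$-th term turns our structure map into the diagonal map, and a denominator $c$ into the sequence $(c,c^{1/p},c^{1/p^2},\ldots)$ that he inverts.

\section{Preliminaries}

Local rings are assumed to be Noetherian. A local domain $(R,\fm)$ has \textit{mixed characteristic} $p>0$ if the prime number $p$ is a nonzero element of $\fm$. We write $R^+$ for the ring of all elements integral over $R$ in an algebraic closure of its field of fractions. For positive integers $m,n$, the symbol $p^{m/n}$ stands for any $t \in R^+$ with $t^n=p^m$; the choice will not matter. A sequence $y_1,\ldots,y_n$ is \textit{regular} on a module $N$ if $(y_1,\ldots,y_n)N \ne N$ and $y_{i+1}$ acts injectively on $N/(y_1,\ldots,y_i)N$ for $0 \le i<n$.

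Besides basic dimension theory and lying-over, we quote only the following form of the structure theorem (\cite{BH}, Theorem A.22).

\begin{Theorem}[Cohen]
\label{Cohen}
Let $S$ be a complete local domain containing a field, with a system of parameters $y_1,\ldots,y_n$. Then $S$ is module-finite over a subring $k[[y_1,\ldots,y_n]]$, which is a formal power series ring in the $y_j$ over a field $k$.
\end{Theorem}

Free modules will be obtained by clearing denominators.

\begin{Lemma}
\label{free}
Let $A$ be a subring of a field $K$. Then every finitely generated $A$-submodule $M \subseteq K$ lies in a free $A$-submodule $L \subseteq K$ of finite rank.
\end{Lemma}

\begin{proof}
Let $u_1,\ldots,u_r$ be a basis of the span of $M$ over the field of fractions of $A$. Express finitely many generators of $M$ in this basis, and let $0 \ne c \in A$ be a common denominator of the coefficients. Then $L=\bigoplus_j A \cdot c^{-1}u_j$ contains $M$.
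\end{proof}

\section{Bounded sequences and the Frobenius map}

In this section, $S$ is a complete local domain of characteristic $p>0$, and $S \subseteq D$ is an integral extension of domains. Let $K$ be the field of fractions of $D$.

\begin{Definition}[bounded sequences]
\label{bounded}
A sequence $(a_e)_{e \ge 0}$ in $K$ is \textit{bounded} if all its terms lie in one finitely generated $S$-submodule of $K$. We denote the set of bounded sequences by $C$.
\end{Definition}

If $M,N \subseteq K$ are finitely generated $S$-modules, then so are $M+N$ and $MN$. Hence $C$ is a ring under termwise operations. All powers of an element $a \in D$ lie in $S[a]$, which is a finitely generated $S$-module because $a$ is integral over $S$. Since $D$ has characteristic $p$, we get a ring homomorphism
$$
\varphi:D \to C, \qquad \varphi(a)=(a,a^p,a^{p^2},\ldots).
$$
We always regard $C$ as a $D$-algebra through $\varphi$.

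\begin{Proposition}
\label{charp}
Every system of parameters $y_1,\ldots,y_n$ of $S$ is regular on $C$.
\end{Proposition}

\begin{proof}
Let $A=k[[y_1,\ldots,y_n]]$ be as in Theorem~\ref{Cohen}. Since $S$ is module-finite over $A$, Lemma~\ref{free} shows that any finitely many elements of $C$ have all their terms in one free $A$-module $L \subseteq K$ of finite rank, and we may assume $1 \in L$. Conversely, every sequence with terms in such an $L$ is bounded.

Suppose that $\varphi(y_{i+1})a=\sum_{j=1}^{i}\varphi(y_j)b_j$ with $0 \le i<n$ and $a,b_j \in C$. Choose $L$ containing all the terms $a_e$ and $b_{j,e}$. For each $e \ge 0$, we have the relation
$$
y_{i+1}^{p^e}a_e=\sum_{j=1}^{i}y_j^{p^e}b_{j,e}
$$
in $L$. The sequence $y_1^{p^e},\ldots,y_n^{p^e}$ is regular on the power series ring $A$, and hence on the free module $L$. Therefore,
$$
a_e=\sum_{j=1}^{i}y_j^{p^e}c_{j,e} \quad \text{for some } c_{j,e} \in L.
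$$
The sequences $c_j=(c_{j,e})_{e \ge 0}$ have their terms in $L$, so they belong to $C$. Thus $a=\sum_{j=1}^{i}\varphi(y_j)c_j \in (y_1,\ldots,y_i)C$.

Next, suppose that $1=\sum_{j=1}^{n}\varphi(y_j)b_j$ with $b_j \in C$, and choose $L$ containing $1$ and all the $b_{j,e}$. Then $1 \in (y_1^{p^e},\ldots,y_n^{p^e})L$ for every $e$. So the coordinates of $1$ in a basis of $L$ are power series of order at least $p^e$ for every $e$. They must vanish, which is absurd. Hence $(y_1,\ldots,y_n)C \ne C$.
\end{proof}

\section{Statement and proof of the main theorem}

Let $(R,\fm)$ be a complete local domain of mixed characteristic $p>0$ and dimension $d$. As $0 \ne p \in \fm$, we have $\dim R/pR=d-1$. So $p$ extends to a system of parameters of $R$, and there is a prime ideal $P$ of $R$ with $p \in P$ and $\dim R/P=d-1$. Choose a prime ideal $Q$ of $R^+$ lying over $P$. Let $C$ be the ring of bounded sequences attached to the integral extension
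$$
S:=R/P \subseteq D:=R^+/Q.
$$
Then $C$ is an $R^+$-algebra with $QC=0$. Let $\Omega$ be the field of fractions of $R^+$.

\begin{Theorem}
\label{main}
The $R^+$-algebra $B:=C \times \Omega$ has all the properties listed in the Main Theorem.
\end{Theorem}

\begin{proof}
Since $p$ is zero in $C$ and a unit in $\Omega$, we have
$$
pB=0 \times \Omega, \qquad B/pB \simeq C, \qquad (0:_B p)=C \times 0.
$$
Let $p,x_2,\ldots,x_d$ be a system of parameters of $R$. The images of $x_2,\ldots,x_d$ form a system of parameters of $S$, so they are regular on $B/pB \simeq C$ by Proposition~\ref{charp}. This proves $(1)$ and $(2)$.

No power of $p$ is zero in $B$, because none is zero in $\Omega$. For rational $\epsilon>0$, the prime ideal $Q$ contains a power of $p^{\epsilon}$, and hence contains $p^{\epsilon}$. Thus $p^{\epsilon}$ kills $C \times 0$, which proves $(3)$.

Finally, we check Definition~\ref{weak} for $p,x_2,\ldots,x_d$. A power of $\fm$ lies in $(p,x_2,\ldots,x_d)$, so $(1)$ gives $\fm B \ne B$. The modules in the definition vanish for $i \ge 1$ by $(2)$. The module for $i=0$ is killed by $p^{1/n}$ for every $n \ge 1$ by $(3)$, and $v(p^{1/n})=v(p)/n$ tends to zero.
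\end{proof}

\section{Concluding remarks}

The proof of the Main Theorem is complete. In this section, we compare our algebra with the one in~\cite{Sh11} and discuss the Monomial Conjecture.

\begin{Remark}
One can also make $B$ complete and separated in the $p$-adic topology. Let $V:=(R^+)_Q$, and replace $\Omega$ by the $p$-adic completion $\widehat{V}$. As $p$ is a nonzero divisor and a nonunit of $V$, it is a nonzero divisor of $\widehat{V}$, and $\widehat{V}/p\widehat{V} \simeq V/pV \ne 0$. For $B':=C \times \widehat{V}$, it follows that $p$ is not nilpotent and
$$
(0:_{B'} p)=C \times 0, \qquad B'/pB' \simeq C \times V/pV.
$$
The elements $x_2,\ldots,x_d$ lie outside $Q$, so they act invertibly on $V/pV$. Hence they are regular on $B'/pB'$, and the rest of the proof is unchanged.

The two factors of $B'$ have counterparts in the proof of (\cite{Sh11}, Theorem 5.2). There the modifications are mapped to $R^+/Q$ to show that the parameter ideal is proper, and to a localization of the Fontaine ring to show non-nilpotence. Our product was suggested by this use of two separate targets.
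\end{Remark}

As is pointed out in~\cite{Sh11}, the Main Theorem by itself does not give the Monomial Conjecture. For that, (\cite{Sh11}, Corollary 6.1) assumes in addition that $p^{\epsilon} \notin (p,x_2,\ldots,x_d)B$ for some rational $\epsilon>0$. Our algebra does not satisfy this extra hypothesis, and $p$ vanishes on the factor $C$, which carries the whole closed fiber. The next proposition shows that such vanishing occurs in every algebra as in the Main Theorem for which the extra hypothesis fails.

\begin{Proposition}
Let $B$ be any $R^+$-algebra such that $x_2,\ldots,x_d$ is regular on $B/pB$, and put $I:=(p,x_2,\ldots,x_d)B$. If $p^{1/2} \in I$, then $p$ is killed by an element of $1+I$.
\end{Proposition}

\begin{proof}
Put $J_1:=0$ and $J_i:=(x_2,\ldots,x_i)B$ for $2 \le i \le d$. We first show that $pB \cap J_i=pJ_i$ by induction on $i$, the case $i=1$ being trivial. Let $pa \in J_{i-1}+x_ib$ with $a,b \in B$. By regularity, $b \in pb'+J_{i-1}$ for some $b' \in B$. Then $p(a-x_ib') \in pB \cap J_{i-1}=pJ_{i-1}$, and so $pa \in pJ_i$.

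Now write $p^{1/2}=pb+y$ with $b \in B$ and $y \in J_d$, and set $u:=1-p^{1/2}b \in 1+I$. Then $pu=p^{1/2}y \in pB \cap J_d$, so $pu=py'$ for some $y' \in J_d$. The element $u-y' \in 1+I$ kills $p$.
\end{proof}

Thus an algebra as in the Main Theorem either satisfies the extra hypothesis, or has $p=0$ on a Zariski neighborhood of its closed fiber. The theorem allows the second possibility, and this is why an argument in characteristic $p$ suffices to prove it.

\begin{thebibliography}{99}

\bibitem{An18}
Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{An20}
Y. Andr\'e, \emph{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

\bibitem{Bh}
B. Bhatt, \emph{Cohen-Macaulayness of absolute integral closures}, \textbf{arXiv:2008.08070}.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics \textbf{39}, Cambridge University Press (1998).

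\bibitem{CLMST}
H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, \emph{Perfectoid signature, perfectoid Hilbert-Kunz multiplicity, and an application to local fundamental groups}, \textbf{arXiv:2209.04046}.

\bibitem{Ga}
O. Gabber, \emph{Observations made after the MSRI workshop on homological conjectures}, unpublished notes (2018).

\bibitem{Hei}
R. Heitmann, \emph{The direct summand conjecture in dimension three}, Annals of Math. \textbf{156} (2002), 695--712.

\bibitem{Ho75}
M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conference Series \textbf{24}, Amer. Math. Soc. (1975).

\bibitem{Ho02}
M. Hochster, \emph{Big Cohen-Macaulay algebras in dimension three via Heitmann's theorem}, J. Algebra \textbf{254} (2002), 395--408.

\bibitem{HH90}
M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

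\bibitem{HH92}
M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Annals of Math. \textbf{135} (1992), 53--89.

\bibitem{Ma}
L. Ma, \emph{A short proof of the direct summand theorem via the flatness lemma}, note available at \texttt{www.math.purdue.edu/\textasciitilde ma326/DSC.pdf}.

\bibitem{Ro}
P. Roberts, \emph{Fontaine rings and local cohomology}, J. Algebra \textbf{323} (2010), 2257--2269.

\bibitem{Sh11}
K. Shimomoto, \emph{Almost Cohen-Macaulay algebras in mixed characteristic via Fontaine rings}, Illinois J. Math. \textbf{55} (2011), 107--125; \textbf{arXiv:1005.3275}.

\bibitem{Sh18}
K. Shimomoto, \emph{Integral perfectoid big Cohen-Macaulay algebras via Andr\'e's theorem}, \textbf{arXiv:1706.06946}.

\end{thebibliography}
\end{document}
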